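\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ph}{\varphi}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hmod}{H\text{-}\mathbf{mod}}

\title{Tannaka Duality for Weak Bialgebras in Braided Monoidal Categories, and a Finite Tensor Category Which Comes from No Weak Hopf Algebra}
\author{Claude}
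\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent McCurdy showed that a separable Frobenius monoidal functor, with dualizable values in a suitably complete braided monoidal category, gives rise to a weak bialgebra. We strengthen this in two ways: first, we extend the construction to a setting which needs neither limits nor duals; second, we show that it then recovers every weak bialgebra, and we characterize exactly the forgetful functors of weak bialgebras. Finally, we show that the remaining hypothesis, the existence of a fibre functor, cannot be removed. Over every algebraically closed field of characteristic other than $2$, we construct a finite tensor category which is not the category of representations of any weak bialgebra in any braided monoidal category. In particular it has no semisimple module category, which solves a problem posed by Calaque and Etingof.
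\end{abstract}

\section{Introduction}

Tannaka duality passes back and forth between algebraic objects in a base category $\V$ and categories equipped with a ``fibre functor'' into $\V$. For weak bialgebras, the appropriate fibre functors are the separable Frobenius monoidal ones. McCurdy~\cite{McC11} treats such functors $F\colon A\to\V$ when $A$ is small, $\V$ is braided and complete with continuous tensor product, and every $Fx$ has a dual. He proves that the end $\tan F=\int_x Fx\ot(Fx)^*$ is a weak bialgebra, which is weak Hopf if $A$ has left duals. He relates this construction to representation by an adjunction, with comparison maps $H\to\tan U_H$ and $A\to(\tan F)\text{-}\mathbf{mod}$.

Three questions remain. When is the first comparison invertible (\emph{reconstruction})? When is the second an equivalence (\emph{recognition})? And does a good monoidal category always have a fibre functor, at least if $\V$ may be chosen freely (\emph{existence})?

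In this paper, we answer all three. We allow the construction to take account of an enrichment of $F$ over $\V$. Theorem~\ref{construction} gives the weak bialgebra and weak Hopf structures in this generality, and contains McCurdy's construction as the case of the minimal enrichment. Theorem~\ref{recognition} shows that reconstruction then always holds, and gives a necessary and sufficient condition for recognition. It assumes only that $\V$ is braided and that its idempotents split.

Our main result is that existence fails, even for finite tensor categories over $\mathbb C$. We construct one which has no faithful additive separable Frobenius monoidal functor into any braided tensor category (Theorem~\ref{main}). Consequently it is not the category of modules or comodules of any weak bialgebra in any braided monoidal category, linear or not (Theorem~\ref{anybase}).

\subsection{Existing work}

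Recognition theorems for weak bialgebras were proved by Szlach\'anyi~\cite{Szl05} over commutative rings and by Chikhladze~\cite{Chi10} over fields. Sch\"appi~\cite{Sch13} gives a reconstruction criterion and sufficient conditions for recognition over complete and cocomplete symmetric monoidal closed categories. For strong monoidal functors into rigid braided tensor categories, see~\cite[Theorems 7.11 and 7.12]{CL26}. The closest result to Theorem~\ref{recognition} is that of B\"ohm, Lack and Street~\cite{BLS11}. They describe monadic separable Frobenius functors by weak bimonads, and pass from these to weak bialgebras in certain braided categories. Our Sections~\ref{tannaka} and~\ref{representations} combine McCurdy's calculations with two older ideas: Majid's use of representability in place of ends~\cite{Maj93}, and Pareigis's use of transformations compatible with an action of the base~\cite{Par96}.

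As for existence, Hayashi~\cite{Hay99} showed that every fusion category comes from a weak Hopf algebra. Etingof and Ostrik~\cite{EO04} showed that every finite tensor category comes from a weak \emph{quasi}-Hopf algebra. Calaque and Etingof~\cite[Remark after Corollary 2.19]{CE08} posed the problem of finding a finite tensor category which does not come from a weak Hopf algebra, or equivalently has no semisimple module category. We know of no earlier solution in characteristic zero, and of none in any characteristic which excludes all braided bases.

Our example is $\mathbb Z/2$-graded with semisimple odd part, like the categories of Davydov and Runkel~\cite{DR13}, although it is built differently. The proof uses a non-semisimple form of the relative braiding of B\"ockenhauer and Evans~\cite{BE99}. It also uses analogues of the lifting and linking parameters of Andruskiewitsch and Schneider~\cite{AS10}.

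\subsection{Structure}

In Section~\ref{notation}, we fix notation. In Section~\ref{tannaka}, we extend the Tannaka construction, and in Section~\ref{representations}, we prove reconstruction and recognition. In Section~\ref{bimodules}, we study bimodules over a separable Frobenius algebra in a braided tensor category. In Section~\ref{example}, we construct the counterexample. Finally, in Section~\ref{base}, we let the base category be arbitrary. Sections~\ref{bimodules}--\ref{base} do not depend on Sections~\ref{tannaka} and~\ref{representations}.

\section{Notation for Algebraic Objects and Functors}\label{notation}

We suppress associativity and unit constraints. We write $\one$ for the tensor unit, $1$ for identity arrows and $c$ for braidings. A left dual $x^*$ comes with $\ev\colon x^*\ot x\to\one$ and $\coev\colon\one\to x\ot x^*$.

If $H$ is an algebra in a braided category, so is $H^{\ot n}$. For $f\colon X\to H^{\ot n}$ and $g\colon X'\to H^{\ot n}$, we write $f\cdot g\colon X\ot X'\to H^{\ot n}$ for their product. Convolution is written $\star$.

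\begin{definition}[Weak Bialgebras; see \cite{PS09,McC11}]
A \emph{weak bialgebra} is an algebra $(H,\mu,\eta)$ and coalgebra $(H,\Delta,\epsilon)$ such that
\begin{gather}
\Delta\mu=\Delta\cdot\Delta,\label{B}\\
(\Delta\eta\ot\eta)\cdot(\eta\ot\Delta\eta)=(\Delta\ot1)\Delta\eta=(\eta\ot\Delta\eta)\cdot(\Delta\eta\ot\eta),\label{U}\\
(\epsilon\ot\epsilon)[(1\ot\eta)\cdot\Delta\cdot(\eta\ot1)]=\epsilon\mu(\mu\ot1)=(\epsilon\ot\epsilon)[(\eta\ot1)\cdot\Delta\cdot(1\ot\eta)].\label{C}
\end{gather}
By naturality of $c$, the outer terms of (\ref{C}) are the usual expressions $(\epsilon\mu\ot\epsilon\mu)(1\ot\Delta\ot1)$ and $(\epsilon\mu\ot\epsilon\mu)(1\ot c^{-1}\Delta\ot1)$. Put
\[t=(\epsilon\ot1)[\Delta\eta\cdot(1\ot\eta)],\qquad r=(1\ot\epsilon)[(\eta\ot1)\cdot\Delta\eta].\]
These are idempotents, and $\epsilon t=\epsilon$ and $t\star1=1$. A \emph{weak Hopf algebra} is a weak bialgebra with an arrow $S\colon H\to H$ such that $1\star S=t$, $S\star1=r$ and $S\star1\star S=S$.
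\end{definition}

\begin{definition}[Separable Frobenius Functors]
A functor $F$ with a monoidal structure $\ph\colon Fx\ot Fy\to F(x\ot y)$, $\ph_0\colon\one\to F\one$ and a comonoidal structure $(\psi,\psi_0)$ is \emph{separable Frobenius} if
\[(\ph\ot1)(1\ot\psi)=\psi\ph,\qquad(1\ot\ph)(\psi\ot1)=\psi\ph,\qquad\ph\psi=1.\]
We write $\nabla$ for the idempotent $\psi\ph$ on $Fx\ot Fy$.
\end{definition}

These functors include the strong monoidal ones and are closed under composition. They preserve duals, with evaluation $e=\psi_0F(\ev)\ph$ and coevaluation $d=\psi F(\coev)\ph_0$; see~\cite{DP08}.

\begin{observation}[Representations; see \cite{PS09,BLS11,McC11}]\label{modules}
Let $H$ be a weak bialgebra in a braided category $\V$ with split idempotents. The category $\Hmod$ of left modules is monoidal, and the forgetful functor $U_H$ is separable Frobenius, as follows. The maps $\ph$ and $\psi$ split the action of $\Delta\eta$ on $a\ot b$, and $H$ acts on the splitting $a\ot_Hb$ through $\Delta$. The unit object is a splitting $H\xrightarrow{p}R\xrightarrow{q}H$ of $t$. Here $p$ is $H$-linear, $\ph_0=p\eta$ and $\psi_0=\epsilon q$.
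\end{observation}

\section{The Tannaka Construction}\label{tannaka}

Let $F\colon A\to\V$ be separable Frobenius, with $\V$ any braided monoidal category. Given $f\colon Fx_j\ot Y\to Fy$, let $f^{[j]}$ be the arrow out of $Fx_1\ot\dots\ot Fx_n\ot Y$ which brings $Y$ next to $Fx_j$ by means of $c_{-,Y}$ and then applies $f$.

\begin{definition}[Enrichments]
An \emph{enrichment} of $F$ specifies, for all $x,y\in A$ and $Y\in\V$, a set of \emph{admissible} arrows $Fx\ot Y\to Fy$. We require that:
\begin{itemize}
\item every $Fg$ is admissible, with $Y=\one$;
\item if $f$ is admissible, $n=2$ and $j\in\{1,2\}$, then $\nabla f^{[j]}=f^{[j]}(\nabla\ot1)$, and $\tilde f=\ph f^{[j]}(\psi\ot1)$ is admissible.
\end{itemize}
\end{definition}

Since $\ph\psi=1$, the second condition gives
\begin{equation}\label{slide}
\ph f^{[j]}=\tilde f(\ph\ot1),\qquad\psi\tilde f=f^{[j]}(\psi\ot1).
\end{equation}
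The arrows $Fg$ alone form the \emph{minimal} enrichment. The \emph{canonical} enrichment of $U_H$ consists of all $H$-linear arrows $a\ot Y\to b$, where $H$ acts on the factor $a$. It is an enrichment because each $f^{[j]}$ is then $H\ot H$-linear.

We say that an arrow $\theta\colon X\ot M\to M'$ has \emph{type} $X$; ordinary arrows have type $\one$. If $\theta'$ has type $X'$, we put
\[\theta\theta'=\theta\circ(1_X\ot\theta'),\qquad\theta\times\theta'=(\theta\ot\theta')\circ(1_X\ot c_{X',M}\ot1).\]
Both have type $X\ot X'$.

\begin{definition}[Tannaka Objects]
An \emph{operator} of type $X$ on $F^n$ is a family
\[\theta\colon X\ot Fx_1\ot\dots\ot Fx_n\to Fx_1\ot\dots\ot Fx_n\]
such that $\theta\circ(1_X\ot f^{[j]})=f^{[j]}\circ(\theta\ot1_Y)$ for all admissible $f$ and all $j$. By naturality of $c$, operators are closed under both products above.

A \emph{Tannaka object} $\tan F$ is an object $H$, with an operator $\alpha$ of type $H$ on $F$, such that
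\[g\longmapsto\hat g=\alpha^{\times n}\circ(g\ot1)\]
is a bijection from $\V(X,H^{\ot n})$ to the operators of type $X$ on $F^n$, for all $X$ and for $n=1,2,3$. Following McCurdy, we call $\hat g$ the \emph{discharged form} of $g$.
\end{definition}

For the minimal enrichment, operators are just natural transformations. Under the hypotheses recalled in the Introduction, the end $\int_xFx\ot(Fx)^*$ is then a Tannaka object~\cite[Section 4]{McC11}. Proposition~\ref{representable} will give Tannaka objects without using limits or duals. In this section, we prove the following.

\begin{theorem}\label{construction}
The Tannaka object of an enriched separable Frobenius functor $F\colon A\to\V$, whenever it exists, is a weak bialgebra. If $A$ has left duals, it is a weak Hopf algebra.
\end{theorem}

\subsection{Definition of the Structure}

By (\ref{slide}), $\psi\alpha\ph$ is an operator on $F^2$. We may therefore define
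\begin{equation}\label{structure}
\hat\mu=\alpha\alpha,\qquad\hat\eta=1,\qquad\hat\Delta=\psi\alpha\ph,\qquad\epsilon=\psi_0\alpha\ph_0.
\end{equation}
Then $H$ is an algebra, each $Fx$ is a module, and $\widehat{f\cdot g}=\hat f\hat g$. For $g\colon X\to H\ot H$, the discharged forms of $(\Delta\ot1)g$ and $(\epsilon\ot1)g$ are
\[(\psi\ot1)\hat g(\ph\ot1)\qquad\text{and}\qquad(\psi_0\ot1)\hat g(\ph_0\ot1),\]
and similarly in the second factor. So the associativity and unit laws for $\ph$ and $\psi$ make $H$ a coalgebra. The same formulas give
\begin{equation}\label{tr}
\hat t=\ph(\alpha\ph_0\ot1),\qquad\hat r=(1\ot\psi_0)(1\times\alpha)\psi.
\end{equation}

\subsection{Verification of Axioms}

\begin{proof}[Proof of Theorem~\ref{construction}]
In discharged form, (\ref{B}) says $\psi\alpha\alpha\ph=\psi\alpha\ph\psi\alpha\ph$, which holds by separability. Axiom (\ref{U}) says
\[(\nabla\ot1)(1\ot\nabla)=(\psi\ot1)\psi\ph(\ph\ot1)=(1\ot\nabla)(\nabla\ot1),\]
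which holds by the Frobenius laws. By the unit laws for $\ph$ and $\psi$, the first term of (\ref{C}) is
\[(\psi_0\ot\psi_0)(\alpha\times1)\,\psi\alpha\ph\,(1\times\alpha)(\ph_0\ot\ph_0)=\psi_0\alpha\alpha\alpha\ph_0=\epsilon\mu(\mu\ot1).\]
The last term is computed in the same way, with $\alpha\times1$ and $1\times\alpha$ interchanged.

Now let $A$ have left duals, and let $\alpha^\vee_x=(1\ot e)(1\times\alpha_{x^*}\times1)(d\ot1)$. To see that $\alpha^\vee$ is an operator, take an admissible $f\colon Fx\ot Y\to Fy$ and form its mate
\[f^\vee=(e\ot1)f^{[2]}(1\ot d\ot1_Y)\colon F(y^*)\ot Y\to F(x^*).\]
A Frobenius law gives $(e\ot1)(1\ot\psi)=F(\ev\ot1)\ph$. Together with two applications of (\ref{slide}), this gives
\[f^\vee=F(\ev\ot1)\,f'\,(F(1\ot\coev)\ot1_Y),\]
with $f'\colon F(y^*\ot x\ot x^*)\ot Y\to F(y^*\ot y\ot x^*)$ admissible. Hence $\alpha$ commutes with $f^\vee$. Taking mates, $\alpha^\vee$ commutes with $f$.

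Define $S_0$ by $\hat S_0=\alpha^\vee$. Using separability and the naturality of $\alpha$, followed by a Frobenius law and a triangle identity, we find
\begin{align*}
\widehat{1\star S_0}&=(1\ot e)(\psi\alpha\ph d\ot1)=(1\ot e)(\psi F(\coev)\ot1)(\alpha\ph_0\ot1)=\hat t,\\
\widehat{S_0\star1}&=(1\times e\psi\alpha\ph)(d\ot1)=(1\times\psi_0\alpha)(1\ot F(\ev)\ph)(d\ot1)=\hat r.
\end{align*}
Thus $1\star S_0\star1=t\star1=1$, and so $S=S_0\star1\star S_0$ satisfies all three antipode axioms.
\end{proof}

\section{Reconstruction and Recognition}\label{representations}

In this section, idempotents split in $\V$.

\begin{proposition}\label{comparison}
If $H=\tan F$ exists, then $Kx=(Fx,\alpha_x)$ defines a strong monoidal functor $K\colon A\to\Hmod$, and $U_HK=F$ as separable Frobenius functors.
\end{proposition}

\begin{proof}
The element $\Delta\eta$ acts on $Fx\ot Fy$ by $\nabla$, which is split by $F(x\ot y)$. Moreover $\alpha_{x\ot y}=\ph\hat\Delta\psi$. Hence $K(x\ot y)\cong Kx\ot_HKy$, naturally, and compatibly with $\ph$ and $\psi$.

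Composing $\nabla f^{[2]}=f^{[2]}(\nabla\ot1)$ with $\psi_0\ot1$ shows that $\ph\colon F\one\ot Fx\to Fx$ is an operator. It is the discharged form of some $q\colon F\one\to H$. Let $p=\alpha\ph_0\colon H\to F\one$, which is $H$-linear. Then $pq=1$ by a unit law, and $qp=t$ by (\ref{tr}). Also $p\eta=\ph_0$ and $\epsilon q=\psi_0pq=\psi_0$. So $K\one$ is the unit of $\Hmod$, compatibly with $\ph_0$ and $\psi_0$.

Finally, since $\ph$ is epic, the images under a separable Frobenius functor of the associativity and unit constraints are determined by $\ph$ and $\ph_0$. As $U_H$ is faithful, $K$ respects these constraints.
\end{proof}

We consider the following conditions on an enriched $F$.
\begin{enumerate}
\item[(R1)] If $f,f'$ are admissible and $v$ is an arrow of $\V$, then $f'(f\ot1)$ and $f(1\ot v)$ are admissible whenever they are defined.
\item[(R2)] There are $P\in A$ and $u\colon\one\to FP$ such that, for all $Y$ and $y$, the map $f\mapsto f(u\ot1)$ is a bijection from the admissible arrows $FP\ot Y\to Fy$ to $\V(Y,Fy)$.
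\item[(R3)] For all $x$ and $Y$, there are an object $x\odot Y$ and an invertible admissible $\kappa\colon Fx\ot Y\to F(x\odot Y)$, such that every admissible $Fx\ot Y\to Fy$ equals $F(g)\kappa$ for a unique $g$.
\item[(R4)] $F$ reflects isomorphisms, and coequalizers of $F$-split pairs exist in $A$ and are preserved by $F$.
\end{enumerate}

\begin{proposition}\label{representable}
If (R1) and (R2) hold, then $H=FP$ is a Tannaka object, with $\mu=\alpha_P$ and $\eta=u$.
\end{proposition}

\begin{proof}
Let $\alpha_x\colon H\ot Fx\to Fx$ be the admissible arrow with $\alpha_x(u\ot1)=1$. For admissible $f$, the arrows $f(\alpha_x\ot1)$ and $\alpha_y(1\ot f)$ are admissible and agree on $u$, so they are equal. Thus $\alpha$ is an operator. The same reasoning gives $\alpha_P(1\ot u)=1$. So any $g\colon X\to H^{\ot n}$ is recovered from its discharged form as $\hat g_{P,\dots,P}\circ(1_X\ot u^{\ot n})$.

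Conversely, let $\theta$ be an operator on $F^n$. The arrow $\alpha^{\times n}$ is the composite of the arrows $\alpha_{x_j}^{[j]}$, and each $\alpha_{x_j}$ is admissible. Hence
\[\theta\circ(1_X\ot\alpha^{\times n})=\alpha^{\times n}\circ(\theta_{P,\dots,P}\ot1).\]
Inserting $u^{\ot n}$ gives $\theta=\hat g$, for $g=\theta_{P,\dots,P}\circ(1_X\ot u^{\ot n})$. Applied to (\ref{structure}), this formula gives $\mu=\alpha_P$ and $\eta=u$.
\end{proof}

\begin{theorem}\label{recognition}
Let $\V$ be any braided monoidal category with split idempotents.
\begin{enumerate}
\item For every weak bialgebra $H$ in $\V$, the canonically enriched functor $U_H$ has a Tannaka object, and $\tan U_H=H$ as weak bialgebras.
\item An enriched separable Frobenius functor $F\colon A\to\V$ satisfies {\rm(R1)--(R4)} if and only if there are a weak bialgebra $H$ and a monoidal equivalence $K\colon A\to\Hmod$ such that $U_HK=F$ as separable Frobenius functors and the admissible arrows are exactly the $H$-linear ones. In that case $H\cong\tan F$.
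\end{enumerate}
\end{theorem}

\begin{proof}
The functor $U_H$ clearly satisfies (R1). It satisfies (R2) with $(P,u)=(H,\eta)$, and (R3) with $a\odot Y=a\ot Y$. It satisfies (R4) by Beck's theorem~\cite[VI.7]{Mac98}. By Proposition~\ref{representable}, $H$ is its Tannaka object, with $\alpha$ the given action on modules. By Observation~\ref{modules}, the given structure of $H$ satisfies (\ref{structure}). This proves the first part. It also proves the necessity of (R1)--(R4) and the last assertion.

Now assume (R1)--(R4). Propositions~\ref{comparison} and~\ref{representable} and Theorem~\ref{construction} give a weak bialgebra $H=FP$ and a strong monoidal $K$. Admissible arrows are $H$-linear, because $\alpha$ is an operator. By (R2) and (R3), $Y\mapsto P\odot Y$ is left adjoint to $F$, with unit $\kappa(u\ot1)$. The arrow $\kappa$ identifies $K(P\odot Y)$ with the free module $H\ot Y$, and this unit with $\eta\ot1$. So the induced monad is $H\ot-$, and $K$ is the Eilenberg--Moore comparison functor. By (R4) and Beck's theorem, $K$ is an equivalence.

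Finally, if $f\colon Fx\ot Y\to Fy$ is $H$-linear, then so is $f\kappa^{-1}$. The latter is therefore of the form $Fg$, and $f=F(g)\kappa$ is admissible.
\end{proof}

The enrichment is needed for the first part. If $\V$ is the category of representations of a non-trivial finite group and $H=\one$, the minimal enrichment produces the group algebra instead of $H$; compare~\cite{Par96}.

\section{Bimodules over a Separable Frobenius Algebra}\label{bimodules}

From now on, $k$ is an algebraically closed field of characteristic other than $2$.

\subsection{Basic Notions}

As in~\cite{EGNO15}, a \emph{multitensor category} is a rigid monoidal $k$-linear abelian category with finite-dimensional hom-spaces and objects of finite length. It is a \emph{tensor category} if $\one$ is simple. It is \emph{finite} if it has enough projectives and finitely many simple objects. We use the following standard facts~\cite[Chapters 4 and 6]{EGNO15}.
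\begin{itemize}
\item In a multitensor category $\W$, the tensor product is exact. The unit is a direct sum of simple objects $\one_j$, and $\W=\bigoplus\W_{jl}$, where $\W_{jl}=\one_j\ot\W\ot\one_l$.
\item The product of non-zero objects of $\W_{jl}$ and $\W_{lm}$ is non-zero.
\item In a finite tensor category, projective objects are closed under duals and under tensoring with arbitrary objects.
\end{itemize}
An arrow $f\colon w\to\one$ has as its image a summand $u$ of $\one$, and $f\ot f$ has image $u\ot u=u$. Therefore
\begin{equation}\label{reduced}
f\ot f=0\quad\Longrightarrow\quad f=0.
\end{equation}

An object $T$ of the centre $\cZ(\V)$ carries a half-braiding $\gamma^T_a\colon a\ot T\to T\ot a$, and the centre is braided by $c_{T',T}=\gamma^T_{T'}$. For an algebra $R$ in a tensor category $\V$, write ${}_R\V_R$ for the monoidal category of bimodules. There is a braided strong monoidal functor~\cite{Sch01}
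\begin{equation}\label{centre}
\cZ(\V)\to\cZ({}_R\V_R),\qquad T\mapsto T\ot R.
\end{equation}
Here $R$ acts freely on the right, and on the left through $\gamma^T_R$. The half-braiding at a bimodule $M$ is $\gamma^T_M$.

\subsection{The Braided Part}

Let $R$ be a non-zero Frobenius algebra with $\mu\Delta=1$ in a braided tensor category $\V$. Let $\W={}_R\V_R$, with forgetful functor $U$. Every bimodule is a retract of a free one, and free bimodules have duals because $R$ is Frobenius. So $\W$ is a multitensor category. It is not braided in general, but it has a braided part which contains all non-split extensions involving the unit.

\begin{proposition}\label{core}
There is a full monoidal subcategory $\W^0\subset\W$, closed under subquotients and carrying a braiding $b$, with the following property. If $0\to\one_j\to M\to L\to0$ is a non-split sequence in $\W$ with $L$ simple, then $M\in\W^0$.
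\end{proposition}

\begin{proof}
Give $Z\in\V$ the half-braiding $c_{-,Z}$, respectively $c_{Z,-}^{-1}$, and apply (\ref{centre}). We obtain exact monoidal functors $I^\pm\colon\V\to\cZ(\W)$. Since (\ref{centre}) is braided, any $p=I^-Z$ and $q=I^+Z'$ satisfy
\[\gamma^q_p=(\gamma^p_q)^{-1}\colon p\ot q\to q\ot p.\]
Let $\W^\pm$ consist of the subquotients in $\W$ of the objects $I^\pm Z$, and let $\W^0=\W^+\cap\W^-$. These categories are closed under subquotients, tensor products and duals.

By naturality of $\gamma^q$, the displayed isomorphism carries $p_0\ot q$ onto $q\ot p_0$ for every subobject $p_0\subset p$ in $\W$. By naturality of $\gamma^p$, it carries $p\ot q_0$ onto $q_0\ot p$ for every $q_0\subset q$. So it induces an isomorphism $b_{w,w'}\colon w\ot w'\to w'\ot w$ for subquotients $w$ of $p$ and $w'$ of $q$. This isomorphism is induced by $\gamma^q_w$. It is therefore independent of the presentation of $w$, and natural and multiplicative in $w$. It is also induced by $(\gamma^p_{w'})^{-1}$, so the same holds in $w'$. Thus $b$ is a braiding on $\W^0$.

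For a right $R$-linear arrow $f$ between bimodules, with left actions written $\lambda$, put
\[\bar f=\lambda(1_R\ot f\lambda)(\Delta\eta\ot1).\]
This is a bimodule map, and it equals $f$ if $f$ is one. The operation commutes with composition by bimodule maps on either side. Applying it to the right action $UM\ot R\to M$ gives natural arrows $\pi^\pm_M\colon I^\pm UM\to M$ in $\W$. We have $\pi^\pm_R\circ I^\pm(\eta)=1$. So $\pi^\pm_R$ is epic, and hence so is each $\pi^\pm_{\one_j}$.

Now let $M$ be as in the statement. Its dual has an epimorphism $v\colon M^*\to\one_j$, and no proper subobject of $M^*$ maps onto $\one_j$. The composite $v\pi^\pm_{M^*}=\pi^\pm_{\one_j}I^\pm U(v)$ is epic, so $\pi^\pm_{M^*}$ is epic. Hence $M^*$, and with it $M$, lies in $\W^0$.
\end{proof}

\section{A Finite Tensor Category Outside the Duality}\label{example}

In this section, we prove the following.

\begin{theorem}\label{main}
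There is a finite tensor category $\cA$ over $k$ such that every additive separable Frobenius functor from $\cA$ to a braided tensor category, finite or not, sends all projective objects to zero. In particular, no such functor is faithful.
\end{theorem}

The category $\cA$ will contain an algebra of the form $N\ot N^*$ which is also a product of two quantum exterior algebras. We shall see that a fibre functor would make this algebra separable, while also giving it a non-zero nilpotent ideal.

\subsection{Definition of the Category}

\subsubsection{An Exterior Algebra}

Choose $\zeta\in k$ with $\zeta^8=-1$, and put $i=\zeta^4$. The Ising braided fusion category has simple objects $\one,\delta,\sigma$, with
\[\delta\ot\delta=\one,\qquad\delta\ot\sigma=\sigma,\qquad\sigma\ot\sigma=\one\oplus\delta,\qquad c_{\delta,\delta}=-1,\qquad c_{\sigma,\sigma}=\zeta\oplus\zeta^{-3}.\]
See~\cite[Appendix B]{DGNO10}. Its structure constants lie in $\mathbb Z[\zeta,1/2]$, so it is defined over $k$. Let $\cC$ be its Deligne product with the category of $\mathbb Z/16$-graded vector spaces, where the latter has generator $z$ and braiding $c_{z^m,z^n}=(-\zeta^3)^{mn}$.

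Put $X=\sigma\bt z$. Then $X\ot X=Q\oplus D$, where $Q=\delta\bt z^2$ and $D=\one\bt z^2$ are invertible, and
\begin{equation}\label{scalars}
c_{X,X}|_Q=-1,\qquad c_{X,X}|_D=-i,\qquad c_{Q,Q}=i,\qquad c_{D,D}=-i,\qquad X^*\ot Q\cong X.
\end{equation}
The simple subobjects $Q\ot X$ and $X\ot Q$ of $X^{\ot3}$ are distinct. Otherwise $Q\ot X^{\ot2}$ and $X^{\ot2}\ot Q$ would coincide in $X^{\ot4}$, whereas only the first contains the summand $Q\ot D$. Since $X^{\ot3}$ has length two,
\begin{equation}\label{cube}
X^{\ot3}=Q\ot X+X\ot Q.
\end{equation}
The dual $X^*=\sigma\bt z^{-1}$ also satisfies (\ref{scalars}) and (\ref{cube}), with $Q^*$ and $D^*$ in place of $Q$ and $D$.

The tensor algebra on $X$ is a graded bialgebra with $X$ primitive. The component $X^{\ot2}\to X\ot X$ of its comultiplication is $1+c_{X,X}$. So $Q$ is primitive and generates a bi-ideal. By (\ref{cube}), the quotient is
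\[B=\one\oplus X\oplus D.\]
Being graded and connected, $B$ is a Hopf algebra in $\cC$. Its antipode $S$ acts on the three summands by $1,-1,-i$, and so is invertible. The component $D\to X\ot X$ of its comultiplication is $1-i$ times the inclusion, and so is non-zero.

\subsubsection{A Morita Context}

Let $\cA_1$ be the finite tensor category of right $B$-comodules in $\cC$. The trivial comodules $T$, with half-braidings $c_{-,T}$, give a braided functor $\cC\to\cZ(\cA_1)$.

The regular comodule $B$ is an algebra in $\cA_1$, whose right modules are the Hopf modules. The fundamental theorem of Hopf modules~\cite{BD98} says that $T\mapsto T\ot B$ is an equivalence from $\cC$ to this category of modules. Its inverse $\omega$ takes coinvariants. Explicitly, if $M$ has action $\rho$ and coaction $\beta$, then $\Pi=\rho(1\ot S)\beta$ projects $M$ onto $\omega M$, and $\rho\colon\omega M\ot B\to M$ has inverse $(\Pi\ot1)\beta$.

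In particular, the right $B$-modules form an indecomposable semisimple module category over $\cA_1$, which is therefore exact. The dual of a finite tensor category with respect to an exact module category is a finite multitensor category, with one unit summand for each indecomposable summand of the module category \cite[Section 3]{EO04}, \cite[Section 7.12]{EGNO15}. Hence the bimodules in $\cA_1$ over the algebra $\one\times B$ form a finite multitensor category $\cT$, with two unit summands. We have $\cT_{11}=\cA_1$, and $\cA_2:=\cT_{22}$ is the category of $B$-bimodules. The component $\cT_{12}\simeq\cC$ is semisimple, and by duality so is $\cT_{21}$.

By (\ref{centre}), there is also a braided functor $\cC\to\cZ(\cA_2)$. We use these two braided functors to regard objects of $\cC$ as central objects of $\cA_1$ and of $\cA_2$.

Let $Y\in\cT_{12}$ be $B$ as a right module. Then $Y^*$ is $B$ as a left module, with $\coev=\eta$ and $\ev=\mu$. Define algebras
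\[B_1=Y\ot Y^*=B\in\cA_1,\qquad B_2=Y^*\ot Y^{**}\in\cA_2.\]
Put $(X_1,Q_1,D_1)=(X,Q,D)$ and $(X_2,Q_2,D_2)=(X^*,Q^*,D^*)$.

\begin{lemma}\label{filtration}
For $\nu=1,2$, there are subobjects $\one\subset E_\nu\subset B_\nu$ in $\cA_\nu$, the first being the unit, with $E_\nu/\one\cong X_\nu$. Multiplication induces an epimorphism $X_\nu\ot X_\nu\to B_\nu/E_\nu$ with kernel $Q_\nu$.
\end{lemma}

\begin{proof}
For $\nu=1$, take the subcomodule $\one\oplus X$.

For $\nu=2$, note that $B_2$ is the algebra dual to the coalgebra $G=Y^*\ot Y$ in $\cA_2$. This coalgebra is the bimodule $B\ot B$, with counit $\mu$ and comultiplication $1\ot\eta\ot1$. The functor $\omega\colon\cA_2\to\cC$ is exact and faithful. It is also strong monoidal, since
\[M\ot_BM'\cong\omega M\ot M'\cong\omega M\ot\omega M'\ot B.\]
The arrow $(1\ot\mu)(\Delta\ot1)$ is an isomorphism of Hopf modules from $G$ to the free Hopf module on the object $B$. Its inverse restricts to an isomorphism $\chi=(1\ot S)\Delta\colon B\to\omega G$. The antipode axioms give
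\[(1\ot\mu\ot1)(\chi\ot\chi)\Delta=(1\ot\eta\ot1)\chi,\qquad\mu\chi=\eta\epsilon.\]
So $\chi$ is an isomorphism of coalgebras. It respects the grading, where $B\ot B$ is graded by total degree.

Identify $G$ with $\omega G\ot B$, and let $G_n=(\omega G)_{\ge n}\ot B$. The left action $\lambda$ is colinear, so its restriction to $B\ot\omega G$ becomes
\[(\Pi\lambda\ot1)(1\ot c_{B,\omega G})(\Delta\ot1)\colon B\ot\omega G\to\omega G\ot B.\]
The term $\eta\ot1$ of $\Delta$ contributes $c_{B,\omega G}$, and every other term raises the degree in $\omega G$. Hence each $G_n$ is a sub-bimodule. The quotients $G/G_1$, $G_1/G_2$ and $G_2$ are the images of $\one$, $X$ and $D$ under (\ref{centre}), and $G\to G/G_1$ is the counit.

Set $E_2=(G/G_2)^*$. Then $E_2/\one\cong X^*$ and $B_2/E_2\cong D^*$. The induced multiplication $X^*\ot X^*\to D^*$ is non-zero, because its image under $\omega$ is dual to the component $D\to X\ot X$ of $\Delta$. The objects $Q^*$ and $D^*$ are simple and non-isomorphic in $\cA_2$, as one sees by applying $\omega$. So this multiplication is epic, with kernel $Q^*$.
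\end{proof}

\subsubsection{The Category $\cA$}

Let $\mathbb Z/2$ act on $\cT\bt\cT$ by exchanging the factors, and form the crossed product
\[(\cT\bt\cT)\oplus(\cT\bt\cT)\ot\tau,\qquad\tau\ot\tau=\one,\qquad\tau\ot(a\bt a')=(a'\bt a)\ot\tau.\]
This is a finite multitensor category. Let $\cA$ be its diagonal component at the unit summand $\one_1\bt\one_2$. Then $\cA$ is a finite tensor category, and
\[\cA=\cK\oplus(\cT_{12}\bt\cT_{21})\ot\tau,\qquad\text{where }\cK=\cA_1\bt\cA_2.\]
The second summand is semisimple, so its object $N=(Y\bt Y^*)\ot\tau$ is projective. Hence the algebra
\begin{equation}\label{Lambda}
\Lambda=N\ot N^*=B_1\bt B_2
\end{equation}
is a projective object of $\cA$.

We regard $\cA_1$ and $\cA_2$ as subcategories of $\cK$. There is a braided functor $\cC\bt\cC\to\cZ(\cK)$, and we regard $X_\nu,Q_\nu,D_\nu$ as objects of the $\nu$th factor of $\cC\bt\cC$.

\subsection{Verification of the Obstruction}

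Suppose, for a contradiction, that $F\colon\cA\to\V$ is an additive separable Frobenius functor into a braided tensor category, and that it does not kill every projective.

\begin{lemma}\label{exact}
There is an exact strong monoidal functor $\Phi\colon\cA\to\W$, with $\W={}_R\V_R$ as in Proposition~\ref{core}.
\end{lemma}

\begin{proof}
The object $R=F\one$ is a Frobenius algebra with $\mu\Delta=1$, and $F$ lifts to a strong monoidal functor $\bar F\colon\cA\to{}_R\V_R$; see \cite[Section 6]{Szl05} or \cite[Proposition 4]{Chi10}. Let $P\to\one$ be a projective cover, and let $u$ be the image of $\bar FP\to\one$. This is a summand of the unit, that is, a direct factor of the algebra $R$.

For any $a\in\cA$, the epimorphisms $P\ot a\to a$ and $a\ot P\to a$ have projective domains, so each factors through the other. Applying $\bar F$ and taking images gives $u\ot\bar Fa=\bar Fa\ot u$ inside $\bar Fa$. If $a$ is projective, these epimorphisms split, and this subobject is all of $\bar Fa$. Hence $u\ne0$. So $\Phi=\bar F(-)\ot u$ is a strong monoidal functor into $u$-bimodules.

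Tensoring with $P$ splits every short exact sequence. Therefore $\bar FP\ot\Phi(-)\cong\Phi(P\ot-)$ is exact. On $u$-bimodules, the exact functor $\bar FP\ot-$ kills no non-zero object, since $\bar FP$ maps onto $u$. So it reflects exactness, and $\Phi$ is exact. Now replace $R$ by $u$.
\end{proof}

We do not need $\Phi$ to be $k$-linear. We use only that it is additive and carries non-zero scalars to isomorphisms.

\subsubsection{Splitting the Generators}

\begin{lemma}\label{split}
For $\nu=1,2$, the functor $\Phi$ carries $0\to\one\to E_\nu\to X_\nu\to0$ to a split sequence.
\end{lemma}

\begin{proof}
We drop the index $\nu$, and write $a_j=\one_j\ot\Phi a$. Suppose that the image sequence does not split. Then its component in some $\W_{jj}$ does not split. In particular, $X_j$ has a composition factor $L\in\W_{jj}$.

Let $n$ be the length of $X_j$. The object $X_j\ot\Phi X=Q_j\oplus D_j$ has length two, since $Q$ and $D$ are invertible. On the other hand, $L\ot\Phi X=L\ot X_j$ has length at least $n$. Each of the other $n-1$ composition factors $L'$ has $L'\ot\Phi X\ne0$, because $L'\ot\Phi D\ne0$. So $2n-1\le2$, and $X_j=L$ is simple. Since $L\ot L$ has length two, $L\not\cong\one_j$.

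Thus $E_j$ lies in $\W_{jj}$, and is a non-split extension of $L$ by the non-isomorphic simple object $\one_j$. There is then no non-zero arrow $L\to E_j$. So an endomorphism of $E_j$ which is the identity on $\one_j$ is the identity.

By Proposition~\ref{core}, $E_j\in\W^0$. On the subquotients of tensor powers of $E$, which include $X$ and $D$, the functor $a\mapsto a_j$ is therefore exact and strong monoidal, with values in $\W^0\cap\W_{jj}$. For such $a$, we have three isomorphisms $a_j\ot D_j\to D_j\ot a_j$:
\[(\gamma^D_a)_j,\qquad b_{a_j,D_j},\qquad b_{D_j,a_j}^{-1}.\]
Each is natural and multiplicative in $a$, and they agree for $a=\one$. For $a=E$, any two of them differ by an automorphism of $E_j\ot\Phi D$ which is the identity on $\one_j\ot\Phi D$. Since $\Phi D$ is invertible, this automorphism is the identity.

So the three families agree on $E$. They then agree on its quotient $X$, on $X\ot X$, and on the summand $D$. Hence $(c_{D,D})_j=b_{D_j,D_j}=b_{D_j,D_j}^{-1}$ squares to the identity. But $c_{D,D}^2=-1$ by (\ref{scalars}), a contradiction.
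\end{proof}

\subsubsection{Preservation of the Relations}

\begin{definition}
Let $a,a'\in\cK$ and $T\in\cC\bt\cC$. An arrow $f\colon\Phi a\to\Phi a'$ is \emph{$T$-natural} if
\[(1\ot f)\,\Phi(\gamma^T_a)=\Phi(\gamma^T_{a'})\,(f\ot1).\]
It is \emph{invariant} if it is $g$-natural for every invertible object $g$ of $\cC\bt\cC$.
\end{definition}

The $T$-natural arrows include the images of all arrows of $\cK$. They are closed under sums, composites and tensor products. If one of them factors through the image under $\Phi$ of a monomorphism, then the factorization is again $T$-natural.

For invertible $g$, define ${}^gf$ by
\[1_{\Phi g}\ot{}^gf=\Phi(\gamma^g_{a'})\,(f\ot1)\,\Phi(\gamma^g_a)^{-1}.\]
This is an additive action on $\W(\Phi a,\Phi a')$ of the group of isomorphism classes of invertible objects, which is abelian of order $2^{10}$. It respects composition, and its fixed points are the invariant arrows. Averaging the sections given by Lemma~\ref{split}, we obtain invariant sections
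\[s_\nu\colon\Phi X_\nu\to\Phi E_\nu.\]

\begin{lemma}\label{vanishing}
Let $T\in\cC\bt\cC$ and $f\colon\Phi T\to\one$.
\begin{enumerate}
\item[(a)] If $f$ is $T$-natural, then $f\ot f$ vanishes on every summand of $T\ot T$ on which $c_{T,T}$ is a scalar other than $1$.
\item[(b)] If $f$ is invariant, and $T$ is invertible with $c_{T,T}\ne1$, then $f=0$.
\item[(c)] If $f$ is invariant, and $T\ot T\cong Q_\nu\oplus D_\nu$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being $T$-natural means that $(1\ot f)\Phi(c_{T,T})=f\ot1$. Composing with $f$ gives $(f\ot f)\Phi(c_{T,T}-1)=0$, which proves (a). Part (b) follows from (a) and (\ref{reduced}). In (c), the invariant arrow $f\ot f$ vanishes on both summands, by (b) and (\ref{scalars}). So (\ref{reduced}) applies again.
\end{proof}

Let $J_\nu\subset\Phi B_\nu\subset\Phi\Lambda$ be the image of $s_\nu$. Products of subobjects are taken in the algebra $\Phi\Lambda$.

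\begin{lemma}\label{lifting}
We have $\Phi B_\nu=\one\oplus J_\nu\oplus J_\nu^2$ and $J_\nu^3=0$.
\end{lemma}

\begin{proof}
We drop the index $\nu$. By Lemma~\ref{filtration}, the restriction of $\mu(s\ot s)$ to $\Phi Q$ factors through an invariant arrow $f\colon\Phi Q\to\Phi E$. Its composite with $\Phi E\to\Phi X$ corresponds by duality to an invariant arrow $\Phi(X^*\ot Q)\to\one$. Since $X^*\ot Q\cong X$, this is zero by Lemma~\ref{vanishing}(c). So $f$ factors through $\one$, and $f=0$ by Lemma~\ref{vanishing}(b).

Hence $J^2$ is the image of $\Phi D$, and by Lemma~\ref{filtration} it maps isomorphically onto $\Phi(B/E)$. This gives the decomposition. The triple product vanishes on both $\Phi(Q\ot X)$ and $\Phi(X\ot Q)$, so $J^3=0$ by (\ref{cube}).
\end{proof}

\begin{lemma}\label{linking}
We have $J_2J_1=J_1J_2$.
\end{lemma}

\begin{proof}
First we show that $s_\nu$ is $T$-natural for every $T$. We may take $T$ simple. The difference
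\[(1\ot s_\nu)\Phi(\gamma^T_{X_\nu})-\Phi(\gamma^T_{E_\nu})(s_\nu\ot1)\]
is invariant, and it vanishes after projection to $\Phi(T\ot X_\nu)$. So it is an arrow $\Phi(X_\nu\ot T)\to\Phi T$, and corresponds to an invariant arrow $\Phi(T^*\ot X_\nu\ot T)\to\one$. By the Ising fusion rules, $T^*\ot T$ is a sum of invertible objects $g$ with $g\ot g\cong\one$. Hence $T^*\ot X_\nu\ot T$ is a sum of objects $g\ot X_\nu$, each with tensor square $Q_\nu\oplus D_\nu$. By Lemma~\ref{vanishing}(c), the difference is zero.

For $a\in\cA_1$ and $a'\in\cA_2$, let $\xi_{a',a}\colon a'\ot a\to a\ot a'$ be the canonical isomorphism in $\cK$. Multiplication in $\Lambda=B_1\ot B_2$ restricts to the identity on $B_1\ot B_2$, and to $\xi$ on $B_2\ot B_1$. So it suffices to show that
\[\ell=\Phi(\xi_{E_2,E_1})(s_2\ot s_1)-(s_1\ot s_2)\Phi(\xi_{X_2,X_1})\]
is zero.

We have $\xi_{a',X_1}=\gamma^{X_1}_{a'}$ and $\xi_{X_2,a}=(\gamma^{X_2}_a)^{-1}$. Since $s_2$ is $X_1$-natural, $\ell$ vanishes after projection to $\Phi(X_1\ot E_2)$. Since $s_1$ is $X_2$-natural, it vanishes after projection to $\Phi(E_1\ot X_2)$. So $\ell$ is an arrow $\Phi T\to\one$, where $T=X_2\ot X_1$. By the first paragraph, it is both $T$-natural and invariant.

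By (\ref{scalars}), $c_{T,T}$ acts on the four summands
\[Q_1\ot Q_2,\qquad Q_1\ot D_2,\qquad D_1\ot Q_2,\qquad D_1\ot D_2\]
of $T\ot T$ by $1$, $i$, $i$ and $-1$, respectively. By Lemma~\ref{vanishing}(a), $\ell\ot\ell$ vanishes on the last three. The first is invertible with self-braiding $i\cdot i=-1$, so $\ell\ot\ell$ vanishes on it by Lemma~\ref{vanishing}(b). Hence $\ell=0$ by (\ref{reduced}).
\end{proof}

\subsubsection{Separability}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lifting},
\[\Phi\Lambda=\Phi B_1\ot\Phi B_2=\bigoplus_{0\le m,n\le2}J_1^mJ_2^n=\one\oplus J,\]
where $J\ne0$ is the sum of the terms with $(m,n)\ne(0,0)$. By Lemmas~\ref{lifting} and~\ref{linking}, $J$ is a two-sided ideal and $J^5=0$.

In particular, $\Phi$ carries the unit $\eta\colon\one\to\Lambda$ to a split monomorphism. It therefore carries $\eta^*\colon\Lambda^*\to\one$ to a split epimorphism. Since $\Lambda^*$ is projective, $\eta^*$ factors through the epimorphism $\ev\colon N^*\ot N\to\one$. Hence $\Phi(\ev)$ has a section $v$.

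By (\ref{Lambda}), the multiplication of $\Lambda$ is $1\ot\ev\ot1$. So $1\ot v\ot1$ is a bimodule section of the multiplication of $\Phi\Lambda$; that is, $\Phi\Lambda$ is separable. Averaging the projection $\Phi\Lambda\to J$ with this section gives a right $\Phi\Lambda$-linear retraction $p\colon\Phi\Lambda\to J$. Then
\[J=p(J)=p\big((\Phi\Lambda)J\big)=p(\Phi\Lambda)\,J=J^2.\]
Thus $J=J^5=0$, a contradiction.
\end{proof}

\begin{corollary}\label{CE}
The category $\cA$ has no non-zero finite semisimple module category. It is not the category of representations of any finite-dimensional weak Hopf algebra over $k$.
\end{corollary}

\begin{proof}
A semisimple module category with $n>0$ simple objects gives a faithful tensor functor from $\cA$ to $k^n$-bimodules. The forgetful functor from these to vector spaces is faithful and separable Frobenius. So is the forgetful functor of a weak Hopf algebra. Both possibilities contradict Theorem~\ref{main}.
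\end{proof}

\section{Change of Base}\label{base}

Theorem~\ref{main} concerns bases which are tensor categories. We remove this restriction by moving any base into the centre.

\begin{lemma}\label{iota}
Let $H$ be a weak bialgebra in a braided category $\V$ with split idempotents, and let $R$ be the unit of $\Hmod$. Then $Z\mapsto R\ot Z$ defines a strong monoidal functor $\iota\colon\V\to\cZ(\Hmod)$.
\end{lemma}

\begin{proof}
For modules $a,a'$ and objects $Z,Z'$ of $\V$, the isomorphism
\[1\ot c_{a',Z}\ot1\colon a\ot a'\ot Z\ot Z'\to a\ot Z\ot a'\ot Z'\]
is $H\ot H$-linear. So it induces a natural isomorphism of modules
\[(a\ot_Ha')\ot Z\ot Z'\cong(a\ot Z)\ot_H(a'\ot Z').\]
By the hexagon axioms and the naturality of $c$, these isomorphisms make $(a,Z)\mapsto a\ot Z$ a strong monoidal functor $\Hmod\times\V\to\Hmod$. It restricts to the identity on the first factor. In the product category, $(R,Z)$ commutes canonically with each $(a,\one)$, naturally and multiplicatively in both $a$ and $Z$. The images of these isomorphisms are the required half-braidings.
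\end{proof}

\begin{theorem}\label{anybase}
Let $\V$ be any braided monoidal category with split idempotents, and let $H$ be any weak bialgebra in $\V$. Then $\cA$ is monoidally equivalent neither to the category of $H$-modules nor to the category of $H$-comodules. If $\V$ is additive with biadditive tensor product, the same holds for the categories of modules and of comodules whose underlying objects have duals.
\end{theorem}

\begin{proof}
Suppose that $\cA\simeq\Hmod$. By Lemma~\ref{iota}, $F=\iota U_H$ is a separable Frobenius functor from $\cA$ to $\cZ(\cA)$, which is a braided finite tensor category~\cite{EO04}. The object of $\V$ underlying $Fa$ is $R\ot U_Ha$. This has $U_Ha$ as a natural retract, by means of $\ph_0\ot1$ and $\ph$. So $F$ is faithful.

The functor $U_H$ preserves and reflects finite products. The functor $R\ot-$ preserves them, because the Frobenius algebra $R$ is self-dual. Hence $F$ preserves finite products, and so is additive. This contradicts Theorem~\ref{main}.

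The modules with dualizable underlying object are closed under $\ot_H$, and they include $R\ot Z$ for every dualizable $Z$. So the same construction of $F$ applies to them, and $F$ is additive when $\V$ is.

Finally, the notions of weak bialgebra and of separable Frobenius functor are self-dual. For comodules, we apply the above in $\V^{\rm op}$ and take opposites. This again gives a faithful additive separable Frobenius functor $\cA\to\cZ(\cA)$.
\end{proof}

\begin{observation}
We have not proved Theorems~\ref{main} and~\ref{anybase} in characteristic $2$. The analogue of Corollary~\ref{CE}, however, is easy there. Benson and Etingof~\cite{BE19} construct a finite tensor category with a self-dual object whose tensor square is an extension of $\one$ by $\one$. On a semisimple module category of rank $n>0$, this object would act by a symmetric matrix of non-negative integers whose square is twice the identity. Its $n$ rows would have pairwise disjoint supports of size two, which is impossible. That category is symmetric, so it is the category of modules over the trivial Hopf algebra in itself, and it gives no analogue of Theorem~\ref{anybase}.
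\end{observation}

\end{document}
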